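\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.3cm]{geometry}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\la{\langle}
\def\ra{\rangle}
\def\cM{{\cal M}}
\def\cK{{\cal K}}
\def\cV{{\cal V}}
\def\cJ{{\cal J}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Regular black holes stable in all multipoles\\[4pt]
in generalized hybrid metric-Palatini gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study static, spherically symmetric vacuum black holes of the generalized hybrid
metric-Palatini theory, whose Lagrangian $f(R,P)$ depends on the metric and Palatini curvature
scalars. In the solutions of Bronnikov, Bolokhov and Skvortsova, horizons are extremal if the
scalar potential vanishes, and the examples with a nonzero potential have naked singularities.
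We prove that a suitable $f(R,P)$, with a nonzero Hessian throughout the space-time, admits an
asymptotically flat black hole with scalar hair, a simple horizon and no singularity. Its interior
expands towards de Sitter space. Its exterior has no growing or purely oscillating modes in any
multipole of either parity, with all metric and scalar perturbations included. The solution has
$f_P>0$, so that one of the two effective scalars is phantom. This is necessary: for $f_P<0$,
every such black hole other than Schwarzschild's is radially unstable. All arguments are analytical.
\end{abstract}

\section{Introduction}

The black holes of general relativity (GR) agree very well with observations, but they contain
singularities at which the theory ceases to apply. It is therefore natural to ask whether an
alternative theory of gravity has nonsingular black holes, and whether they survive small
perturbations.

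Hybrid metric-Palatini gravity (HMPG) \cite{har12} adds to the metric curvature scalar $R$ a
function of the scalar $P$ built from an independent connection. It is equivalent to a theory with
one scalar field. Its spherically symmetric solutions were studied in \cite{kb19,bbs20,rois}.
They include ``black universes'' \cite{bf06}, that is, regular black holes whose interior is an
expanding cosmology.

The generalized hybrid theory (GHT) \cite{tb13} has an arbitrary Lagrangian $f(R,P)$ and two
effective scalars. The stability of its Kerr solution was examined in \cite{rll20}. Bronnikov,
Bolokhov and Skvortsova \cite{bbs21} found all static, spherically symmetric vacuum solutions with
zero scalar potential, among which black holes are exceptional and have double horizons. In their
examples with a nonzero potential, horizons of the Einstein frame become singularities in the
physical (Jordan) frame. They left open both more general potentials and the stability problem.
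We also note that the potentials of \cite{bbs21} depend on at most one of the two scalars, so they
do not come from a smooth $f$ with a nonzero Hessian. For zero potential this is pointed out in
\cite{bbs21}.

Stability is the harder of the two problems, even in GR with scalar sources. The black universes
tested numerically in \cite{bkz12} are radially unstable, except for one whose horizon lies exactly
at the minimum of the area. That exception was tested for radial and axial perturbations only.
Recently, black universes with a ``trapped ghost'' were found, also numerically, to have no growing
radial modes \cite{bi26}. There the modes are excluded by matching conditions at singular points
of the perturbation equation, and evolution of general initial data across these points remains an
open question. We know of no static, spherically symmetric, asymptotically flat black hole whose
only source is a set of static, spherically symmetric, minimally coupled scalars and which has been
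shown to be stable in all multipoles.

The main result of this paper is the following. {\it For any $m>0$ there are a function $f(R,P)$,
smooth in the half-plane $R+P>0$, and a static, spherically symmetric, asymptotically flat vacuum
solution of mass $m$ with these properties:}
\begin{description}\itemsep0pt
\item[(i)] {\it At every space-time point, $f_{RR}f_{PP}\ne f_{RP}^2$, $f_R+f_P>0$ and $f_P>0$.
Both scalars are nonconstant outside the horizon.}
\item[(ii)] {\it The horizon is simple and the interior is asymptotically de Sitter. The curvature
is bounded, and all causal geodesics of the Kruskal extension are complete.}
\item[(iii)] {\it The exterior has no outgoing perturbation $\propto\e^{st}$ with $\re s\ge0$,
$s\ne0$, in any multipole of either parity, apart from pure gauge.}
\end{description}
We also show that for $f_P<0$ there is no stable hair, whatever $f$ is. The function $f$ is obtained
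by the inverse problem method, familiar for a single scalar \cite{bs02}. With two scalars, a static
solution does not fix all second derivatives of the potential, and this leaves enough freedom to
remove the unstable modes.

Section 2 recalls the field equations. Section 3 derives the perturbation equations and
estimates that are uniform in the multipole number. In Section 4 we find a stable configuration of
test fields, and in Section 5 we turn it into an exact solution of GHT. Section 6 contains
concluding remarks.

\section{Scalar-tensor form of GHT and the static equations}

We use the conventions of \cite{bbs21}, with the signature $(+---)$. For the vacuum action
$\int d^4x\sqrt{-g}\,f(R,P)$, put
\begin{equation}\label{leg}
 \chi=f_R,\qquad \xi=-f_P,\qquad 2V(\chi,\xi)=\chi R-\xi P-f .
\end{equation}
Where the Hessian of $f$ is nonzero, this Legendre transformation is locally invertible, and
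$R=2V_\chi$, $P=-2V_\xi$. Let $\chi-\xi=w^2>0$ and $\xi=\eps\psi^2/3$ with $\eps=\pm1$. In terms of the
Einstein-frame metric $\bar g_{\mu\nu}=w^2g_{\mu\nu}$, the theory is equivalent \cite{tb13,bbs21}
to a sigma model for $\Phi=(w,\psi)$:
\begin{equation}\label{SE}
 S_g=\int d^4x\sqrt{-\bar g}\,\big[\bar R+2\bar g^{\mu\nu}\la\Phi_{,\mu},\Phi_{,\nu}\ra-2U\big],
 \quad \la d\Phi,d\Phi\ra=\frac{3dw^2+\eps\,d\psi^2}{w^2},\quad U=\frac V{w^4}.
\end{equation}
The target space has constant curvature $-1/3$. Derivatives of target vectors will be covariant,
$\nabla U$ is the target gradient, and $X\otimes Y$ denotes the map $X\la Y,\cdot\,\ra$.

For the metric $ds_E^2=A\,dt^2-dx^2/A-r^2d\Omega^2$, with $B=A/r^2$, the field equations are
\begin{align}
 &r_{xx}=-r\la\Phi_x,\Phi_x\ra,\qquad (r^4B_x)_x=-2,\qquad (r^2A_x)_x=-2r^2U,\label{EE}\\
 &2(r^2A\Phi_x)_x=r^2\nabla U.\label{ES}
\end{align}
A prime will mean $d/dz$, where $dz=dx/A$. We write $A=\e^{2\gamma}$, $r=\e^\beta$,
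$\nu=\gamma'-\beta'$ and $\Sigma=\la\Phi',\Phi'\ra$. Then
\begin{equation}\label{bg}
\begin{aligned}
 &\beta''=\beta'^2+2\beta'\nu-\Sigma=B-AU-2\beta'^2,\qquad \nu'=-B-2\beta'\nu,\\
 &\Phi''+2\beta'\Phi'=\tfrac12A\nabla U,\qquad
 \Phi'''=\cM\Phi'+2\nu\Phi''+(4\beta'\gamma'-2\beta'')\Phi',
\end{aligned}
\end{equation}
where $\cM=\frac12A\nabla\nabla U+\frac13(\Sigma-\Phi'\otimes\Phi')$. The second term in $\cM$
is due to the target curvature and annihilates $\Phi'$. We will also need the positive function
$W=B+\nu^2$.

\section{Linear perturbations}

\subsection{Master equations}

Let the perturbations be proportional to ${\cal Y}=\e^{st}Y_{\ell m}$, $s\ne0$, and put
$\Lambda=\ell(\ell+1)$. In the exterior regions considered below, $w$ is smooth and lies between
positive constants, so it suffices to work in the Einstein frame.

\paragraph{Axial modes.} The scalars are not perturbed. For $\ell\ge2$ the master equation is
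\cite{bkz12}
\[
 u''=\big[s^2+(\Lambda-2)B+r(1/r)''\big]u .
\]
Its quadratic form $\int[\,r^{-2}|(ru)'|^2+(\Lambda-2)B|u|^2]\,dz$ is positive, which excludes
$\re s>0$. Conservation of $\im(\bar uu')$ excludes outgoing solutions with imaginary $s\ne0$. The
axial dipole is not dynamical.

\paragraph{Polar modes, $\ell\ge2$.} Scalars produce no anisotropic stress on the spheres. Hence, in
the Regge--Wheeler gauge,
\[
 ds_E^2=A\big[(1-H{\cal Y})dt^2-2sN{\cal Y}\,dt\,dz-(1+H{\cal Y})dz^2\big]-r^2(1+K{\cal Y})d\Omega^2 .
\]
With $j=\la\Phi',\delta\Phi\ra$, the $(t\vartheta)$, $(z\vartheta)$, $(tz)$ and $(zz)$ Einstein
equations and the scalar equation read
\begin{align}
 &N'+2\gamma'N=H+K,\label{p1}\\
 &H'+2\gamma'H-K'-s^2N=4j,\label{p2}\\
 &K'-\nu K-\beta'H-\tfrac12\Lambda BN=-2j,\label{p3}\\
 &(\beta'+\gamma')K'-\beta'(H'-2s^2N)-s^2K+\tfrac12(\Lambda-2)B(H-K)+AUH\nonumber\\
 &\hspace{5cm}=2\la\Phi',\delta\Phi'\ra-A\la\nabla U,\delta\Phi\ra,\label{p4}\\
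 &\delta\Phi''+2\beta'\delta\Phi'-(s^2+\Lambda B+\cM)\delta\Phi+(K'-H'+s^2N)\Phi'
   -\tfrac12AH\nabla U=0.\label{p5}
\end{align}
We reduce them in the manner of Zerilli \cite{zer}; for a single scalar see \cite{jrr}. Put
\[
 X=K-\beta'N,\qquad \eta=\delta\Phi-\tfrac12N\Phi',\qquad b=\frac\nu{2B},\qquad
 D=\frac\Lambda2+2b\beta'.
\]
We eliminate $H$ by \eqref{p1}, and in \eqref{p4} and \eqref{p5} we also eliminate $H'$ and $K'$ by
\eqref{p2} and \eqref{p3}. With the aid of \eqref{bg}, Eqs.\,\eqref{p3}--\eqref{p5} become
\begin{align}
 &BDN=X'+(\beta'-\nu)X+2\la\Phi',\eta\ra,\label{q1}\\
 &\frac{D^2}{r\sqrt B}\Big(\frac{rB^{3/2}N}{D}\Big)'=(s^2+\Lambda B-W+\Sigma)X
   +2\la\Phi',\eta'+\gamma'\eta\ra-2\la\Phi'',\eta\ra,\label{q2}\\
 &\eta''+2\beta'\eta'-(s^2+\Lambda B+\cM+4\Phi'\otimes\Phi')\eta+X\Phi''-2BN(b\Phi')'=0.\label{q3}
\end{align}
Now substitute $N$ from \eqref{q1} and introduce $Z=rX/D$ and $\Psi=r\eta-bZ\Phi'$. All first
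derivatives cancel. In \eqref{q3}, the identities $b'=-\frac12-2\gamma'b$ and
$D'=-2b\Sigma-\beta'(1+2b\beta')$, together with \eqref{bg}, reduce the coefficient of $Z\Phi''$ to
$\Lambda(\Lambda-2)/(4D)$ and that of $Z\Phi'$ to its derivative. The result is
\begin{align}
 \Psi''&=(s^2+\Lambda B+r''/r+\cM+\cK)\Psi-\tfrac14\Lambda(\Lambda-2)\,ZT,\label{M1}\\
 Z''&=(s^2+\Lambda B+{\cal Z})Z-4\la T,\Psi\ra,\label{M2}
\end{align}
where
\begin{equation}\label{coef}
\begin{aligned}
 &T=(\Phi'/D)',\qquad \cK=4\Phi'\otimes\Phi'+4\big(b\,\Phi'\otimes\Phi'/D\big)',\\
 &{\cal Z}=\nu'-B+\Sigma-2\nu D'/D+D(1/D)''-4b\la T,\Phi'\ra .
\end{aligned}
\end{equation}
If $\Psi=Z=0$, the whole perturbation vanishes by \eqref{q1} and \eqref{p1}. For the Schwarzschild
solution, \eqref{M2} is Zerilli's equation, whose potential is positive.

\paragraph{Polar modes, $\ell=1$.} The Regge--Wheeler gauge now admits further transformations
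whose angular part is $\alpha(z)$ times the gradient of $\cal Y$ on the unit sphere. They add
\[
 -\frac{\alpha'\Phi'}B\ \ {\rm to}\ \delta\Phi,\qquad
 -2\alpha-\frac{2\beta'\alpha'}B\ \ {\rm to}\ K,\qquad
 \frac{2(\nu\alpha-\alpha')}B\ \ {\rm to}\ N .
\]
Thus $\Psi$ is invariant, and $Z$ changes by $-2r\alpha$. Equality of the two amplitudes denoted by
$H$ is achieved by solving a second-order equation for $\alpha$, after which the above derivation
applies. Equation \eqref{M1} decouples because $\Lambda=2$. The two residual transformations give
all solutions with $\Psi=0$, so only \eqref{M1} is physical.

\paragraph{Polar modes, $\ell=0$.} Take $\delta r=\delta\bar g_{tz}=0$, and let $-H_0$ and $H_2$ be
the relative perturbations of $\bar g_{tt}$ and $\bar g_{zz}$. The Einstein equations give
\[
 \beta'H_2=2j,\qquad \tfrac12\beta'(H_0+H_2)'=A\la\nabla U,\delta\Phi\ra-(B-AU)H_2 .
\]
The metric terms in the scalar equation are $-\frac12(H_0+H_2)'\Phi'-\frac12AH_2\nabla U$. For
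$\Psi=r\,\delta\Phi$ we again obtain \eqref{M1}, with $\Lambda=0$ and $b/D=1/(2\beta')$.

\subsection{The canonical sector, $\eps=+1$}

Consider the vector $\theta=\sqrt A\,\Phi'/\beta'$. By \eqref{bg}, the logarithmic derivative of
$\sqrt A/\beta'$ equals $\Sigma/\beta'-\nu$. Differentiating $\theta$ twice and using the expression
for $\Phi'''$, we find, for either sign of $\eps$,
\begin{equation}\label{theta}
 \theta''=(r''/r+\cM+\cK_{\ell=0}+W)\,\theta .
\end{equation}
This identity leads to an argument of Derrick's type \cite{der}. Let $\eps=+1$, let $A$, $r>0$ and
$\Phi$ be smooth functions of $x$ up to the horizon, and let $A\to1$, $r_x\to1$ at infinity. The
first equation \eqref{EE} gives $r_x\ge1$ and $\int r\la\Phi_x,\Phi_x\ra dx<\infty$. For a compactly
supported function $\zeta(z)$, the quadratic form of the radial operator on $\Psi=\zeta\theta$
equals
\[
 \int(\zeta'^2-W\zeta^2)\la\theta,\theta\ra\,dz .
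\]
Take $\zeta=\zeta_0(z/L)$, with $\zeta_0=1$ near zero, and let $L\to\infty$. The first term tends to
zero: $\theta=r\sqrt A\,\Phi_x/r_x$ is bounded near the horizon, and at infinity we use the
convergent integral just found. Unless $\Phi$ is constant, the form is negative for large $L$. The
radial operator then has negative spectrum, and there are exponentially growing perturbations.

We conclude that, for $f_P<0$, only the Schwarzschild black hole can be stable. The argument uses
positivity of the target metric and does not apply to $\eps=-1$.

\subsection{Boundary conditions and high multipoles}

For $\eps=-1$ the problem is not self-adjoint, and radial stability says nothing about $\ell>0$. All
the systems to be considered have the form
\begin{equation}\label{sys}
 u''=(s^2+\Lambda B+Q)u,
\end{equation}
where $u$ is a column and $Q(z)$ is a real matrix, possibly containing a delta function. Absolute
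values below are Euclidean norms. The function $B$ vanishes at $z=-\infty$ and equals
$z^{-2}+O(z^{-3}\ln z)$ at large $z$. Placing $z=0$ at its maximum, we assume
\begin{equation}\label{Bc}
 B'\asymp\e^{2\varkappa z}\ \ (z\le-1),\qquad -B'\asymp z\ \ (|z|\le1),\qquad
 -B'\asymp z^{-3}\ \ (z\ge1).
\end{equation}
Here $\varkappa>0$, and $\asymp$ means that the ratio lies between positive constants. We also
require
\[
 \|Q\|:=\int|Q|\,|B'|^{-1/3}\big(1+|z|^{-1/3}\big)\,dz<\infty ,
\]
which holds if $|Q|\le CA/r^3$.

We use the following standard consequences of the Volterra equations of scattering theory
\cite{new,dt}. For $\re s\ge0$ there are matrix (Jost) solutions
\begin{equation}\label{jost}
 u_-\simeq\e^{sz}\quad(z\to-\infty),\qquad
 u_+\simeq z^{-\ell}\pi_\ell(sz)\e^{-sz}\quad(z\to+\infty),
\end{equation}
with relative errors tending to zero uniformly in $s$. Here $\pi_\ell$ is the reverse Bessel
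polynomial of degree $\ell$, normalized by $\pi_\ell(0)=1$; it has no zeros with nonnegative real
part. The solutions $u_\pm$ are analytic for $\re s>0$ and continuous for $\re s\ge0$. They converge,
locally uniformly in $s$, when the potential converges in the norm $\int(1+|z|)|\cdot|\,dz$, or when
smooth bumps shrink to a delta function.

By a {\it mode} we mean a nonzero solution with $\re s\ge0$ that is outgoing at both ends, that is,
a combination of the columns of $u_-$ and also of those of $u_+$. For $\re s>0$ this just means that it
is bounded. Modes are zeros of a determinant built from $u_\pm$. There are none with
$2|s|>\int|\Lambda B+Q|\,dz$, as is seen from the integral equation with the kernel
$\e^{-s|z-z'|}/(2s)$.

Let us prove two statements. Their constants depend only on those in \eqref{Bc} and, in (a), on a
bound for $\|Q\|$.
\begin{description}
\item[(a)] For sufficiently large $\ell$, Eq.\,\eqref{sys} has no modes.
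\item[(b)] For large $\ell$, imaginary $s$ and $L\ge2$, the outgoing Green function of
$-d^2/dz^2+s^2+\Lambda B$ satisfies $|G(L,L)|\le CL\Lambda^{-1/6}$ and
$\sup_{z\le-1}|G(z,L)|\le C\Lambda^{-1/18}$.
\end{description}

Put $s=-i\omega$ with $\omega\ge0$; the other sign follows by conjugation. Let $\cV=\Lambda B$, and
let $u$ be an outgoing solution of $-u''+(\cV-\omega^2)u=F$. Define
\[
 S=\int|F|+\Big(\omega\int|F||u|\Big)^{1/2},\qquad S_1=\sup|u'|,\qquad
 E=|u'|^2+(\omega^2-\cV)|u|^2 .
\]
Integrating $\im(\bar u\cdot F)$ gives $E(\pm\infty)\le2S^2$. We have
$E'=-\cV'|u|^2-2\re(\bar u'\cdot F)$ and $z\cV'\le0$. Integration from the nearer infinity therefore
gives $E\le S_2^2:=2S^2+2SS_1$ everywhere, so that $|u'|\le S_2$ wherever $\cV\le\omega^2$.

On the remaining interval $I=\{\cV>\omega^2\}$ we have $|u|''\ge(\cV-\omega^2)|u|-|F|$ in the sense
of distributions. Hence $\int_I(\cV-\omega^2)|u|\le2S_2+S$, and the equation gives
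$S_1\le3S_2+2S$. It follows that $S_1,S_2\le CS$, and
\begin{equation}\label{e1}
 |u'|\le CS,\qquad (\omega^2-\cV)|u|^2\le CS^2,\qquad \int_I(\cV-\omega^2)|u|\le CS .
\end{equation}

Next, let $\rho(z)=|\cV'(z)|^{-1/3}$. Suppose that $\rho\le|z|/2$, and also $\rho\le1/2$ if
$z\le-1$. Then $|\cV'|\asymp\rho^{-3}$ on $[z,z+\rho]$, so $|\cV-\omega^2|\ge c\rho^{-2}$ on one of the
outer thirds of this interval. By \eqref{e1}, $|u|\le CS\rho$ at some point there, and hence at
$z$. For large $\Lambda$, the supposition fails only if $|z|\le C\Lambda^{-1/4}$, or if $z\le-1$ and
$\rho>1/2$. In either case, by \eqref{Bc}, there is a point $\tilde z$ where it holds, with
$|\tilde z-z|+\rho(\tilde z)\le C\rho(z)$. Thus, for all $z$,
\begin{equation}\label{e2}
 |u|\le CS|\cV'|^{-1/3},\qquad \omega|u|\le CS\Lambda^{1/6}\big(1+|z|^{-1/3}\big).
\end{equation}
The second bound follows from \eqref{e1} if $\omega^2\ge2\cV$, and from the first bound otherwise.

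For $F=-Qu$, \eqref{e2} gives $S\le CS\big(\Lambda^{-1/3}\|Q\|+\Lambda^{-1/12}\|Q\|^{1/2}\big)$. For
large $\Lambda$ this forces $S=0$ and $u=0$. The same holds for $\tau Q$ with $0\le\tau\le1$. By the
argument principle, the number of modes with $\re s>0$ does not depend on $\tau$, and it is zero at
$\tau=0$. This proves (a).

For $F=\delta(z-L)$, \eqref{e2} gives $S\le C\Lambda^{1/6}$ and then the first bound in (b). For the
second, let $z\le-1$, where $\cV'\asymp\cV$. If $\omega\ge\Lambda^{1/3}$, then \eqref{e1} gives
$|u|\le C\Lambda^{-1/6}$ where $2\cV\le\omega^2$, and \eqref{e2} gives $|u|\le C\Lambda^{1/6-2/9}$
elsewhere.

If $\omega<\Lambda^{1/3}$, then $|u|''\ge c\Lambda|u|$ on $[-1,1]$, so $u$ and $u'$ are
$O(\e^{-c\sqrt\Lambda})$ on $[-\frac12,\frac12]$. Cut $u$ off in this interval, keeping its left
part, and apply \eqref{e2} to the result. This gives $|u|\le C\e^{-c\sqrt\Lambda}$ for $z\le-1$
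wherever $\cV$ exceeds a small fixed constant. Further to the left, the Volterra equation gives
$\frac12\le|u_-|\le2$, so the bound persists. This proves (b).

From (a) we obtain a continuity property:
\begin{description}
\item[(c)] Let the systems \eqref{sys}, $\ell=0,1,\ldots$, depend on a parameter, with \eqref{Bc}
holding uniformly and $\|Q\|$ bounded uniformly in the parameter and in $\ell$. For each $\ell$, let
the potentials converge in the sense described after \eqref{jost}. If none of the limiting systems
has a mode, the same is true for parameter values close to the limit.
\end{description}
Indeed, (a) leaves finitely many $\ell$, and for each of them a compact set of $s$ on which the
determinants converge uniformly to a nonvanishing limit.

\section{A stable test-field configuration for $\eps=-1$}

\subsection{General consideration}

From now on $\eps=-1$. In the coordinates $p=w+\psi/\sqrt3$, $q=w-\psi/\sqrt3$ we have
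\begin{equation}\label{null}
 \la d\Phi,d\Phi\ra=3\,dp\,dq/w^2,\qquad w=\tfrac12(p+q),\qquad f_R=pq,\qquad f_P=\tfrac14(p-q)^2 .
\end{equation}
In the basis $(\partial_q,\partial_p)$, a matrix is symmetric with respect to this metric precisely
when its two diagonal entries coincide.

Consider weak fields on the Schwarzschild background with horizon radius 1, so that $A=1-y$ with
$y=1/r$. Let $M=\frac12\nabla\nabla U$. Dropping terms quadratic in $\Phi'$, we obtain from
\eqref{M1}
\begin{equation}\label{test}
 \Psi''=(s^2+V_\ell+AM)\Psi,\qquad V_\ell=A(\Lambda y^2+y^3).
\end{equation}
The derivative of \eqref{ES} becomes an equation for $v\propto\Phi_y$:
\begin{equation}\label{v}
 \big(y^4(Av)_y\big)_y=Mv,\qquad\mbox{or equivalently}\qquad
 \theta''=(V_0+W+AM)\theta,\quad\theta=y\sqrt A\,v .
\end{equation}
We seek $M$ such that \eqref{v} has a solution regular at $y=0$ and $y=1$, while \eqref{test} has no
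modes. The neglected terms will be restored in Section 5.

Take a large $L$, let $r_L=r|_{z=L}$, and put
\begin{equation}\label{model}
 AM=\begin{pmatrix}-\lambda\,\delta(z-L)&\delta(z-L)\\ h(z)&-\lambda\,\delta(z-L)\end{pmatrix},
 \qquad \lambda=\frac{3r_L}{r_L^2+r_L+1},
\end{equation}
where $h$ is smooth and compactly supported in $z<-2$. For $M=0$, Eq.\,\eqref{v} has the solution
$\theta_1=y/\sqrt A$, regular at infinity, and $\theta_2=(r^3-1)\theta_1$, regular at the horizon. We
have chosen $\lambda=(\ln(\theta_2/\theta_1))'|_{z=L}$, so that the diagonal well joins these two
solutions. Note that $\lambda L\to3$ as $L\to\infty$.

Let $G_\ell(z,z')=u_-(z_<)u_+(z_>)/\cJ_\ell(s)$ be the Green function for the scalar potential
$V_\ell$. Since $V_\ell>0$, the Wronskian $\cJ_\ell$ has no zeros with $\re s\ge0$, and
$|\cJ_\ell|\asymp(1+|s|)^{\ell+1}$. The first component of a mode must be $\Psi^q=c\,G_\ell(z,L)$.
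With $G=G_\ell(L,L)$, the two equations give
\[
 c\,(1-\lambda G)=-\Psi^p(L),\qquad (1-\lambda G)\Psi^p(L)=-c\int h\,G_\ell(z,L)^2dz .
\]
If $c=0$, then $\Psi=0$. Therefore modes are zeros of
\begin{equation}\label{Delta}
 \Delta_\ell=\big[1-\lambda G_\ell(L,L)\big]^2-\frac{u_+(L)^2}{\cJ_\ell^2}\,k_\ell,\qquad
 k_\ell=\int h\,u_-^2\,dz .
\end{equation}
For $h=0$ and $\ell=0$ there is a double zero at a positive $s$ of order $1/L$. The second term in
\eqref{Delta} describes a wave that crosses the potential barrier, is converted by $h$ and returns.
At frequencies of order $1/L$ the barrier suppresses all multipoles relative to the monopole. This
will allow us to remove the unstable zero without creating others.

\subsection{The limit of large $L$}

Put $\sigma=sL$. For each fixed $\ell$, uniformly in $\re\sigma\ge0$,
\begin{equation}\label{lim}
 L^{-1}G_\ell(L,L)\to\bar G_\ell(\sigma)=I_{\ell+1/2}(\sigma)K_{\ell+1/2}(\sigma),
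\end{equation}
where $I$ and $K$ are modified Bessel functions. To verify this, let $G^0$ be the Green function for
$\Lambda/z^2$ on $z>0$, regular at the origin. It obeys $G^0(L,L)=L\bar G_\ell$ and
$|G^0(z,z')|\le C\min(z,z')$.

Choose $z_1$ so that $\int_{z_1}^\infty z|V_\ell-\Lambda/z^2|\,dz$ is small, and replace
$\Lambda/z^2$ by $V_\ell$ for $z>z_1$. The Neumann series gives a new Green function $G^1$ with a bound
of the same form, and
\[
 |G^1-G^0|(L,L)\le C\int_{z_1}^\infty\min(z,L)^2\,|V_\ell-\Lambda/z^2|\,dz=o(L).
\]
For $z,z'\ge z_1$, the difference $G_\ell-G^1$ is a multiple of $u_+(z)u_+(z')$. It is bounded
uniformly in $s$ at $z=z'=z_1$, and $|u_+(L)|\le C|u_+(z_1)|$ by \eqref{jost}. Hence it is bounded at
$z=z'=L$, which proves \eqref{lim}.

\subsection{The choice of $h$}

We first find a real smooth function $h_*(\tau)$, compactly supported in $\tau<0$, such that
$k(\sigma)=\int h_*(\tau)\e^{2\sigma\tau}d\tau$ satisfies
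\begin{equation}\label{k}
 k(\sigma)=O(\sigma^6)\quad(\sigma\to0),\qquad
 \inf_{\re\sigma\ge0}\big|(1-3\bar G_0)^2-\e^{-2\sigma}k\big|>0 .
\end{equation}
As in the theory of stable feedback controllers \cite{ybl}, the aim is to replace a function with
unstable zeros by an invertible one. We have
\[
 1-3\bar G_0=1-\frac32\int_0^2\e^{-\sigma\tau}d\tau .
\]
For large $\re\sigma$, the series for the logarithm shows that $2\ln(1-3\bar G_0)$ is the Laplace
transform of a function equal to $-2(\e^{3\tau/2}-1)/\tau$ on $[0,2]$. Let $g(\tau)$ be any real
integrable function on $[0,\infty)$ with these values on $[0,2]$ and with $\int g=\ln4$. Its Laplace
transform $\hat g$ satisfies $|\exp\hat g|\ge\exp(-\int|g|)$ for $\re\sigma\ge0$.

The values of a convolution on $[0,2]$ depend only on the values of its factors there. Therefore
$(1-3\bar G_0)^2-\exp\hat g$ is the transform of an integrable function $g_1$ supported in
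$\tau\ge2$. Setting $\sigma=0$, we find $\int g_1=4-4=0$.

Approximate $g_1$ in $L^1$ by a smooth function with compact support in $\tau>2$ and zero integral.
Choose smooth functions $e_0,\ldots,e_5$ supported in $(1,2)$ with $\int\tau^ie_j\,d\tau=\delta_{ij}$ for
$0\le i,j\le5$. The moments $m_1,\ldots,m_5$ of the approximation are removed by subtracting
$\sum m_j\tau_0^{-j-1}e_j(\tau/\tau_0)$, whose $L^1$ norm tends to zero as $\tau_0\to\infty$. The
transform of the resulting function has the form $\e^{-2\sigma}k(\sigma)$ and is as close as we wish
to $\hat g_1$, uniformly. This gives \eqref{k}.

Now fix a smooth bump $e\ge0$ in $(-3,-2)$ and put
\[
 h(z)=\frac1Lh_*\Big(\frac zL\Big)+\frac1L\sum_{j=0}^5c_j\,e_j\Big(\!-\frac zL\Big)+c_6\,e(z).
\]
The seven constants are determined by the real linear conditions
\begin{equation}\label{cond}
 k_1=O(\sigma^6)\quad(\sigma\to0),\qquad \int h\,\theta_2^2\,dz=0 .
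\end{equation}
Near the horizon, $V_\ell$ and $\theta_2^2$ are $O(\e^z)$. Hence $u_-=\e^{sz}[1+O(\e^z)]$ is
analytic in $s$, with a uniform error, for $\re s\ge-1/4$. As $L\to\infty$, the matrix of
\eqref{cond} thus tends to a triangular matrix with nonzero diagonal, while the right-hand side is
$O(\e^{-cL})$ by \eqref{k}. So $c_j=O(\e^{-cL})$, the integral $\int|h|$ stays bounded, and for each
fixed $\ell$
\begin{equation}\label{kl}
 k_\ell=k(\sigma)+O(\e^{-cL})\qquad\mbox{uniformly for }\re\sigma\ge-2 .
\end{equation}
By \eqref{cond} and the Schwarz lemma, $|k_1|\le C|\sigma|^6$ for $|\sigma|\le1$, with $C$
independent of $L$.

\subsection{Absence of modes}

\paragraph{The monopole.} For $\ell=0$ and $s=0$ the Jost solutions are $u_-=r$ and $u_+=-r\ln A$, so
$\cJ_0(0)=1$. Moreover, $1/\cJ_0$ is bounded and continuous, and $k\to0$ as $|\sigma|\to\infty$.
Equations \eqref{jost}, \eqref{lim} and \eqref{kl} then give
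$\Delta_0\to(1-3\bar G_0)^2-\e^{-2\sigma}k$ uniformly in $\re\sigma\ge0$. By \eqref{k}, there is no mode
if $L$ is large.

\paragraph{Higher multipoles.} For $\ell\ge1$ the factor $1-\lambda G_\ell(L,L)$ has no zeros with
$\re s\ge0$. Indeed, at $s=0$ we have, in terms of Legendre functions,
\[
 G_1(L,L)=2r_L^2\,P_1(2r_L-1)\,Q_1(2r_L-1),\qquad
 \lambda G_1(L,L)=1-\frac1{2r_L}+O(r_L^{-2})<1 .
\]
A zero with $\re s>0$ would give an eigenvalue of a self-adjoint operator, so $s$ would be real. But
$G_\ell(L,L)$ decreases both with real $s$ and with $\ell$. Imaginary $s\ne0$ is excluded by flux
conservation.

The two terms in \eqref{Delta} tend to 1 and 0, respectively, as $|s|\to\infty$. By Rouch\'e's theorem,
it suffices to show that the second is smaller in modulus than the first on the imaginary axis. There
are three cases.
\begin{description}
\item[A.] $\ell\ge\ell_0$. For large $\ell$, the functions $V_\ell/\Lambda$ satisfy \eqref{Bc}
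uniformly after a shift of $z$ by $O(1/\Lambda)$. Statement (b) gives
$\lambda|G_\ell(L,L)|\le C\Lambda^{-1/6}$ and $|\int hG_\ell(z,L)^2dz|\le C\Lambda^{-1/9}$. The
required inequality follows, with $\ell_0$ {\it independent of $L$}.

\item[B.] $2\le\ell<\ell_0$. For any fixed $\ell\ge1$, \eqref{jost} gives
$|u_+(L)/\cJ_\ell|\le C\min\{1,(1+|\sigma|)/L\}$. Since $k$ decays rapidly along the imaginary axis,
\eqref{kl} shows that the second term is $O(L^{-2})$ there.

At $\sigma=-i\omega\ne0$ we have $\bar G_\ell=i\omega j_\ell(\omega)h^{(1)}_\ell(\omega)$ in terms of
spherical Bessel functions, and this is real only when it vanishes. Also,
$3\bar G_\ell(0)=3/(2\ell+1)<1$ and $\bar G_\ell(\infty)=0$. By \eqref{lim}, the first term is bounded
away from zero for large $L$.

\item[C.] $\ell=1$. Here $3\bar G_1(0)=1$, so small $\sigma$ needs more care. For $s=-i\omega$, the
flux identity and \eqref{jost} give
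\[
 |\im G_1(L,L)|\ge|\omega|\,|G_1(\infty,L)|^2
 =|\omega|\,|G_1(L,L)|^2\frac{|\sigma|^2}{1+|\sigma|^2}\,[1+o(1)] .
\]
Either $|1-\lambda G_1|\ge1/2$ or $|G_1|\ge1/(2\lambda)$. In both cases
$|1-\lambda G_1|\ge c\min(1,|\sigma|^3)$. The second term is at most $CL^{-2}\min(1,|\sigma|^6)$, by
the estimate in case B and the bound on $k_1$. At $\sigma=0$ it vanishes, while the first term does
not. The inequality therefore holds for large $L$.
\end{description}

We conclude that, for sufficiently large $L$, Eq.\,\eqref{test} with the potential \eqref{model} has
no modes for any $\ell$. We fix such an $L$.

\section{The black hole solution}

\subsection{The solution in the Einstein frame}

First we make $M$ smooth and invertible. Let $\delta_a\ge0$ be a smooth bump of unit integral and
width $a$ around $z=L$. With the Schwarzschild functions $A$ and $z(y)$, put
\begin{equation}\label{Ma}
 M(y)=\begin{pmatrix}M_0&\delta_a/A\\ h/A&M_0\end{pmatrix},\qquad M_0=-\lambda\delta_a/A-ay^3 .
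\end{equation}
Consider the scalar equation \eqref{v} with $M_0$ in place of $M$. It has regular singular points at
$y=0$ and $y=1$, with exponents $(0,-3)$ and $(0,-1)$. At each of them there is an analytic solution
equal to 1 at that point. At $a=0$ their Wronskian has a simple zero at the value of $\lambda$ in
\eqref{model}. For small $a$ we can therefore change $\lambda$ by $o(1)$ and obtain a solution $v^q$
that is smooth on $[0,1]$. It is positive, being uniformly close to the positive solution at $a=0$.

By \eqref{cond}, a change of $c_6$ by $o(1)$ ensures $\int h\,(y\sqrt A\,v^q)^2dz=0$. Let $v^p$ be
the solution of the second component of \eqref{v} that vanishes for $z\ge-2$. The last integral
condition makes the Wronskian of $v^p$ and $v^q$ vanish to the left of the support of $h$. So $v^p$ is
a multiple of $v^q$ there and is smooth at the horizon. Since $\delta_av^p=0$, the vector
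$v=(v^q,v^p)$ solves \eqref{v}. By (c), Eq.\,\eqref{test} still has no modes for small $a$. We fix
such an $a$. The supports of $\delta_a$ and $h$ are disjoint, so
\begin{equation}\label{det}
 M_0\le-ay^3,\qquad |M|\le Cy^3,\qquad \det M=M_0^2\ge a^2y^6 .
\end{equation}

Continue $v$ beyond the horizon, with $M=-ay^3$, up to some $y_1\in(1,2)$ such that $v^q$ stays
positive. In $(1,y_1)$, cut $v^p$ off smoothly so that it vanishes near $y_1$. The first component of
\eqref{v} then holds on all of $[0,y_1]$.

Now introduce a small amplitude $\mu>0$ and define, with $r=1/y$,
\begin{equation}\label{sol}
\begin{aligned}
 &(q,p)=\Big(\frac12,\frac32\Big)-\mu\int_0^yv\,dy,\qquad
   n:=r_x=\exp\int_0^yy\la\Phi_y,\Phi_y\ra\,dy,\\
 &x=\frac1y+\int_0^y\frac{n-1}{ny^2}\,dy,\qquad
   A=\frac2{y^2}\int_0^y\frac{(x-x_0)\,y^2}{n}\,dy ,
\end{aligned}
\end{equation}
where $x_0$ is fixed by $A(1)=0$. These formulas solve the first two equations \eqref{EE} exactly.
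The functions $n$ and $A$ are smooth in $(\mu,y)$, and
\[
 n=1+O(\mu^2),\qquad A=1-y+O(\mu^2),\qquad x_0=3/2+O(\mu^2).
\]
Thus $y=1$ is a simple horizon. Near $y=0$ the field $p$ is constant, and the Einstein-frame metric
is exactly Schwarzschild's, as in Branch 3 of \cite{bbs21}. The function $w=1+O(\mu y)$ is smooth, so
the Jordan-frame metric also has a simple horizon and is asymptotically flat, with mass
$1/2+O(\mu)$.

The remaining equations prescribe the potential and its gradient along the curve $\Phi(y)$:
\begin{equation}\label{UY}
 U=-\tfrac12ny^4(nA_y)_y,\qquad \nabla U=Y:=2ny^4(nA\Phi_y)_y .
\end{equation}
These prescriptions are compatible, since $U_y=\la Y,\Phi_y\ra$ is the Bianchi identity for
\eqref{EE}. The function $U$ is $O(\mu^2)$ and vanishes near $y=0$.

The Hessian of $U$ may be any symmetric map that takes $\Phi_y$ to $Y_y$. For $0\le y\le1$,
Eq.\,\eqref{v} shows that $\Upsilon=Y_y-2M\Phi_y$ is $\mu^2y^3$ times a smooth vector. Let
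$\Upsilon_1=\partial_p/\la\partial_p,\Phi_y\ra$, which is $O(1/\mu)$ because $v^q>0$. We choose
\begin{equation}\label{hess}
 \nabla\nabla U=2M+\Upsilon\otimes\Upsilon_1+\Upsilon_1\otimes\Upsilon
 -\la\Upsilon,\Phi_y\ra\,\Upsilon_1\otimes\Upsilon_1=2M+O(\mu y^3).
\end{equation}
The curve is a graph $p=p(q)$. The data \eqref{UY}, \eqref{hess} are therefore realized by a
potential quadratic in $p-p(q)$, which is smooth also at the point corresponding to spatial infinity.

From \eqref{leg} and \eqref{null}, the Jordan-frame curvature scalars are
\begin{equation}\label{RP}
 R=\frac{V_p+V_q}{w},\qquad P=\frac{pV_p-qV_q}{w(p-w)},\qquad V=w^4U .
\end{equation}
Their sum is $\Pi:=R+P=6Y^q+O(\mu^2y^4)$, where the remainder is $\mu^2y^4$ times a smooth function.
By \eqref{v} and \eqref{det}, for small $\mu$,
\begin{equation}\label{mono}
 \Pi_y=-12\mu M_0v^q+O(\mu^2y^3)>0,\qquad 0<y\le y_1 .
\end{equation}

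\subsection{Continuation beyond the horizon}

Near $y=y_1$ the fields move along the null geodesic $p=p_1={\rm const}$ of the target space. There
$n$ is constant, and $U=U_1=O(\mu^2)$ is constant because $\la Y,\Phi_y\ra=0$. The Einstein-frame
metric is Schwarzschild--(anti-)de Sitter. We keep this metric, together with $p=p_1$ and $U=U_1$, for
$y>y_1$. For small $\mu$ we have $A<0$ on $y_1\le y\le2$, and $z$ is a time coordinate that grows with
$y$.

It remains to choose $w$. Put $\Xi=1/w$. Equation \eqref{ES} reduces to $U_q=0$ and
$6(r^2\Xi')'=r^2|A|U_p$. Expressing $U_p$ through $\Pi$ by \eqref{RP}, we obtain
\begin{equation}\label{int}
 (r^2\Xi')'=r^2|A|\,{\cal F}\,\Xi^3,\qquad
 {\cal F}=\frac{(p_1-w)(\Pi-8U_1w^2)}{6(2p_1-w)} .
\end{equation}
Near $w_1=w(y_1)$ we have $\Xi'>0$, and $\Pi$ is a function of $w$ with $d\Pi/dw<0$. Extend this
function smoothly to $[0,w_1]$, keeping its derivative negative, and continue $\Xi$ by solving
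\eqref{int}. Since $\Pi(w_1)\ge c\mu$, we have ${\cal F}>0$ for small $\mu$. Thus $\Xi'$ never falls
below its initial value, and
\begin{equation}\label{int2}
 \big[(r^2\Xi')^2\big]'=2r^4|A|\,{\cal F}\,\Xi^3\Xi' .
\end{equation}

Choose the extension so that $\Pi\ge\Pi_*$ for $w\le w_2$. If $w_2$ is close to $w_1$, it is reached
in a short time. After that, \eqref{int2} gives $\Xi'^2\ge c\,\Pi_*(\Xi^4-w_2^{-4})$. For large
$\Pi_*$, therefore, $\Xi$ becomes infinite at a finite $z_*$ with $y<2$. By \eqref{int2} and
l'H\^opital's rule, and then by \eqref{int},
\[
 \frac{w'^2}{|A|}\to\frac{\Pi|_{w=0}}{24}>0,\qquad
 ww''=2w'^2-2\beta'ww'-|A|{\cal F}\to0\qquad(z\to z_*).
\]

The metric $\bar g_{\mu\nu}$ is regular at $z_*$. In an orthonormal frame, the curvature of
$g_{\mu\nu}=\bar g_{\mu\nu}/w^2$ consists of terms proportional to $w^2$, $ww'$ and $ww''$, which
tend to zero, and of the constant-curvature term with coefficient $w'^2/|A|$. So it tends to the de Sitter
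curvature with $R=\frac12\Pi|_{w=0}$, while the spherical radius $r/w$ tends to infinity. Removal of a
singularity by a diverging conformal factor is known from conformal gravity \cite{bmr}; here the
factor is determined by a field equation.

Since $w\asymp z_*-z$, the affine parameters of null and timelike geodesics diverge at $z_*$ as
$\int dz/w^2$ and $\int dz/w$. The metric is regular everywhere else, is asymptotically flat, and has the
usual Kruskal extension at its simple horizon. This proves (ii).

\subsection{The function $f(R,P)$}

By \eqref{mono} and the choice of $\Pi(w)$, the quantity $\Pi=R+P>0$ is a regular parameter along the
whole solution. Hence $\Theta_0=R-P$, $f_0=\chi R-\xi P-2V$ and $f_1=(\chi+\xi)/2$ are smooth functions
of $\Pi$, and $df_0=\chi\,dR-\xi\,dP$. Define
\begin{equation}\label{f}
 f(R,P)=f_0(\Pi)+f_1(\Pi)\,[\Theta-\Theta_0(\Pi)]+\tfrac12f_2(\Pi)\,[\Theta-\Theta_0(\Pi)]^2,
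 \qquad\Theta=R-P .
\end{equation}
For any $f_2$, this function satisfies \eqref{leg} on the solution. With a dot denoting $d/d\Pi$, its
Hessian determinant there, in the variables $(\Pi,\Theta)$, is
\begin{equation}\label{fH}
 f_2\,{\cal E}-\dot f_1^2,\qquad {\cal E}=\ddot f_0-f_1\ddot\Theta_0 .
\end{equation}

For $0<y\le1$, the Hessian of $V(\chi,\xi)$, with one index raised by the target metric, is
$w^4\nabla\nabla U+O(|Y|+|U|)=w^4[2M+O(\mu y^3)]$. By \eqref{det}, and because the target metric is
indefinite, the Hessian itself has a negative determinant for small $\mu$. We take $f_2$ from the
Legendre transform of this $V$. Then \eqref{fH} is negative, and \eqref{f} reproduces \eqref{hess}.

Inside the horizon, the derivative of $(\chi,\xi)$ along the solution never vanishes. Hence $\cal E$
and $\dot f_1$ have no common zero, and $f_2=-{\cal E}$ makes \eqref{fH} negative. Since \eqref{fH} is
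affine in $f_2$, we can pass from the first choice to the second by a smooth convex combination just
inside the horizon. The functions of $\Pi$ in \eqref{f} are smooth up to $w=0$, and we extend them
smoothly to larger $\Pi$.

Thus $f$ is smooth for $R+P>0$ and has a nonzero Hessian on the solution. By the equivalence
recalled in Section 2, we have a vacuum solution of GHT, and the linearized equations of the two
formulations are equivalent as well. Everywhere $f_R+f_P=w^2>0$ and $f_P=(p-w)^2>0$. Both $w$ and
$\psi$ vary near infinity, where $p$ is constant and $q_y\ne0$. This proves (i).

\subsection{Stability}

Write \eqref{M1} and \eqref{M2} in a frame that is parallel along $\Phi(y)$ and equals
$(\partial_q,\partial_p)$ at $y=0$. It differs from the coordinate frame by $O(\mu)$. For $\ell\ge2$,
use $\Lambda Z$ instead of $Z$; for $\ell\le1$, keep only \eqref{M1}. The equations then have the
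form \eqref{sys}.

Since $B'=2B(x_0-x)/r^2$, the conditions \eqref{Bc} hold uniformly for small $\mu$. In the exterior
we have
\[
 \frac d{dz}=-nAy^2\frac d{dy},\qquad \Phi'=O(\mu Ay^2),\qquad b\Phi'=O(\mu y),\qquad
 D=\frac\Lambda2-1+y\Big[\frac32+O(\mu^2)\Big],
\]
where all the implied factors are smooth in $(\mu,y)$. In particular, $D>0$ for $\ell\ge1$ and
$y>0$. Substituting into \eqref{coef} and using \eqref{hess}, we find, uniformly in $\ell$,
\[
 \cM=AM+O(\mu Ay^3),\qquad \cK=O(\mu^2Ay^3),\qquad r''/r=O(Ay^3),
\]
and, for $\ell\ge2$,
\[
 \Lambda T=O(\mu Ay^3),\qquad {\cal Z}=O(Ay^3).
\]
In the last estimate we used $\nu'-B=-2B(D-\Lambda/2+1)$.

Thus $|Q|\le CAy^3$, and $\|Q\|$ is bounded uniformly in $\ell$ and $\mu$. For each $\ell$, by
dominated convergence, the total potential converges in the norm $\int(1+|z|)|\cdot|\,dz$ as
$\mu\to0$. The limiting system is \eqref{test} with the matrix \eqref{Ma}, accompanied for $\ell\ge2$ by
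the decoupled Zerilli equation. Neither has modes. By (c), there are no polar modes in any
multipole for sufficiently small $\mu$. Axial modes were excluded in Section 3.1, so (iii) is proved.

Finally, the replacement $f(R,P)\mapsto l^{-2}f(l^2R,l^2P)$ multiplies all lengths by $l$ and gives
any positive mass. This completes the proof of the result stated in the Introduction.

\section{Concluding remarks}

We have shown that GHT with a nondegenerate $f(R,P)$ admits vacuum black holes that carry scalar
hair, are nonsingular, and are mode stable in all multipoles. Together with Section 3.2, this
answers the existence question in both sectors of the theory: stable spherical hair is possible
for $f_P>0$ and impossible for $f_P<0$. Read in the Einstein frame, the exterior solution is a mode
stable hairy black hole of GR with two minimally coupled scalars and a smooth potential.

The conversion of horizons into singularities found in \cite{bbs21} is due to the assumption
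$U_\psi=0$. It makes the flux $Ar^2\psi_x/w^2$ constant, and a nonzero flux is incompatible with a
regular horizon. Our potential has no such symmetry.

The result has several limitations. The function $f$ is adapted to the chosen mass and is not
elementary. The scalars are massless at spatial infinity, where $R,P\to0$. Along the solution
$f\to0$, $f_R\to3/4$ and $f_P\to1/4$ in this limit, but the second derivatives of $f$ are unbounded,
although the potential $V$ is smooth. The effective gravitational constant $1/w^2$ is positive and
finite at every point, but grows without bound in the infinite future of the interior. Lastly, what
is proved is linear mode stability of the exterior. One of the fields is phantom, and no claim is made
about nonlinear or quantum stability.

It would be of interest to find a single $f$ with stable regular black holes over a wide range of
masses, and to extend the construction to massive scalars and to rotating solutions.

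\end{document}
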